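\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Hyp}{\mathbb H}
\newcommand{\gmetric}{\mathcal G}
\newcommand{\Mat}{\mathcal M}
\newcommand{\Cone}{\mathcal C}
\newcommand{\Pack}{\mathcal P}
\newcommand{\Horo}{\mathcal H}

\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\hsys}{sysh}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\arcosh}{arcosh}

\numberwithin{equation}{section}

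\begin{document}

\title[Horoballs and systoles]{Horoball packings of the bidisk and
asymptotic systolic bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We bound the optimal systolic ratio of a surface of large genus in
terms of the largest density of a horoball packing in the product of
two hyperbolic planes.  We determine this density to within $0.7$
percent.  It follows that every Riemannian metric on a surface of
large genus~$g$ satisfies $\sys^2/\area\leq \log^2(3.293\,g)/(\pi g)$.
This sharpens the asymptotic estimate of M.~Katz and S.~Sabourau, as
well as its recent refinement, which has $4$ in place of~$3.293$.  The
leading constant $1/\pi$ is unchanged, but the bound is new even for
hyperbolic metrics.  Finally, we extend it to the homological systole.
\end{abstract}

\maketitle

\tableofcontents

\section{Horoballs and systole}
\label{one}

We show that a sequence of surfaces whose systoles come close to the
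known upper bound gives rise, in the limit, to a packing of the bidisk
by horoballs.  Such a packing must leave a definite part of the bidisk
uncovered, and this yields a stronger systolic inequality.

This section contains the definitions and the earlier bounds.  Our
results are stated in Section~\ref{tr}.

Let $(M,\gmetric)$ be a closed connected Riemannian surface, not
simply connected.  Its systole $\sys(\gmetric)$ is the least length of
a noncontractible loop.  The optimal systolic ratio of $M$ is
\[
\SR(M)=\sup_{\gmetric}\frac{\sys(\gmetric)^2}{\area(\gmetric)},
\]
the supremum being taken over all smooth metrics.  We write $M_g$ for
the orientable surface of genus~$g$.

M.~Gromov \cite{Gr1} proved that $\SR(M_g)=O(\log^2 g/g)$.  Using
A.~Katok's entropy inequality \cite{Kat}, M.~Katz and S.~Sabourau
\cite{KS} obtained the estimate
\begin{equation}
\label{eq:KS}
\SR(M_g)\leq \frac{\log^2 g}{\pi g}\,(1+o(1)).
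\end{equation}
Recently O.~Chodosh and N.~Vikman \cite{CV} proved a sharp comparison
theorem for areas of balls in the universal cover.  Q.~Li \cite{Li}
deduced from it that
\begin{equation}
\label{eq:Li}
\SR(M_g)\leq\frac{\arcosh^2(2g-1)}{\pi(g-1)}
=\frac{\bigl(\log(4g)+o(1)\bigr)^2}{\pi g}.
\end{equation}
To our knowledge, this is the best earlier bound for arbitrary metrics
in large genus.  In the other direction, the arithmetic surfaces of
P.~Buser and P.~Sarnak \cite{BS} show that the constant $\frac1\pi$ in
\eqref{eq:KS} cannot be lowered below~$\frac{4}{9\pi}$.

We now define the packing constant.  Let $\Hyp$ be the upper
half-plane, with its distance $d$ of curvature $-1$ and the base point
$o=i$.  By a \emph{horoball} of the bidisk $\Hyp\times\Hyp$ we always
mean a set of the form $\{(x,y): b_1(x)+b_2(y)<0\}$, where $b_1,b_2$
are Busemann functions on~$\Hyp$.  An example is
$\{\operatorname{Im}z_1\cdot\operatorname{Im}z_2>1\}$.

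Horoballs can be described by matrices.  Let $\Mat$ be the space of
nonzero real $2\times2$ matrices up to sign, and put
$\|A\|^2=\operatorname{tr}(AA^{t})$.  Set
\[
G=\{h\in\Mat:|\det h|=1\},\qquad \Cone=\{A\in\Mat:\det A=0\}.
\]
Then $G$ is the full isometry group of $\Hyp$, and
$\|h\|^2=2\cosh d(o,ho)$.  The group $G\times G$ acts on $\Mat$ by
$A\mapsto aAb^{-1}$, and is transitive on~$\Cone$.  For
$A=uv^{t}\in\Cone$, let
\[
\Horo_A=\{(ao,bo): a,b\in G,\ \|a^{-1}Ab\|^2<1\}.
\]
Since $\log\|a^{-1}Ab\|^2=\log|a^{-1}u|^2+\log|b^{t}v|^2$ is a sum of
Busemann functions, the map $A\mapsto\Horo_A$ is an equivariant
bijection from $\Cone$ to the set of horoballs.

A \emph{packing} is a subset $\Pack\subset\Cone$ whose horoballs are
pairwise disjoint.  As in the work of L.~Bowen and C.~Radin \cite{BR}
on hyperbolic space, we define density by means of invariant measures.
An \emph{invariant packing} is a point process on $\Cone$ which is
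almost surely a packing, and whose law is invariant under $G\times G$.
Its density is the probability that a given point is covered:
\[
\dens(\Pack)=\E\,\card\{A\in\Pack:\|A\|^2<1\}.
\]
The \emph{optimal density} is
\begin{equation}
\Delta=\sup_{\Pack}\,\dens(\Pack),
\end{equation}
the supremum being taken over all invariant packings.

In Section~\ref{be}, we bound $\Delta$ from above by a second moment
argument.  In Section~\ref{len}, we compare the lengths of long
segments in a given metric and in the conformal hyperbolic metric.  In
Section~\ref{lim}, we construct the limit packing and prove
Theorem~\ref{main}.  In Section~\ref{hil}, we bound $\Delta$ from
below.  Section~\ref{hom} deals with the homological systole.

\section{The results}
\label{tr}

We first locate the optimal density in a short interval.  Let
$\phi=\frac{1+\sqrt5}{2}$.

\begin{proposition}
\label{prop:Delta}
The optimal density satisfies
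\[
0.8176<\frac{15\sqrt5\,\log\phi}{2\pi^2}\leq\Delta\leq
\frac{1001}{1216}<0.8232 .
\]
\end{proposition}

Our main result is that $\Delta$ controls the systolic ratio in large
genus, with no assumption on the metric.

\begin{theorem}
\label{main}
As $g\to\infty$, we have
\begin{equation}
\label{eq:main}
\SR(M_g)\leq\frac{\bigl(\log(4\Delta g)+o(1)\bigr)^2}{\pi g}.
\end{equation}
In particular, for all sufficiently large $g$,
\begin{equation}
\label{eq:num}
\SR(M_g)\leq\frac{\log^2(3.293\,g)}{\pi g}.
\end{equation}
The same bounds hold for a nonorientable surface $M$, with
$g=1-\frac12\chi(M)$.
\end{theorem}

Thus the asymptotic form of \eqref{eq:Li} corresponds to the trivial
estimate $\Delta\leq1$.  In terms of lengths, the theorem reads as
follows.

\begin{corollary}
\label{cor:hyp}
For $g$ large enough, every metric of area $4\pi(g-1)$ on $M_g$, and
in particular every hyperbolic metric, satisfies
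\[
\sys(\gmetric)\leq 2\log g+2.384 .
\]
\end{corollary}

For arbitrary metrics, \eqref{eq:Li} gives the additive constant
$2\log4=2.772\ldots$  For hyperbolic metrics, C.~Bavard \cite{Ba}
obtained $2.680\ldots$, and M.~Fortier Bourque and B.~Petri \cite{FP}
obtained $2.409$ from the Selberg trace formula.
Corollary~\ref{cor:hyp} lowers this last constant, and removes the
curvature hypothesis.  See Remark~\ref{rem:BM} concerning the preprint
\cite{BM}.

Our improvement concerns the second term of the asymptotic expansion.
We do not determine whether the leading constant $\frac1\pi$ is
optimal.  The lower bound in Proposition~\ref{prop:Delta} shows that
no better estimate of $\Delta$ can bring the constants $3.293$ and
$2.384$ below $3.27$ and $2.37$, respectively.

Finally, the short loop can be chosen nontrivial in homology.  Let
$\hsys(\gmetric)$ be the least length of a loop which is nonzero in
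$H_1(M_g;\Z)$.

\begin{theorem}
\label{thm:hom}
For orientable surfaces, the bounds \eqref{eq:main} and \eqref{eq:num}
remain true when $\SR(M_g)$ is replaced by
$\sup_\gmetric \hsys(\gmetric)^2/\area(\gmetric)$.
\end{theorem}

\section{Density estimate}
\label{be}

We begin with two elementary facts about packings.  For
$A=u_1v_1^{t}$ and $B=u_2v_2^{t}$ in $\Cone$, consider the
$G\times G$-invariant quantity
\[
w(A,B)=|\det(A+B)|=|\det(u_1,u_2)\det(v_1,v_2)|.
\]
If $w=w(A,B)>0$, then $G\times G$ carries $(A,B)$ to the pair
\[
A_w=\diag(\sqrt w,0),\qquad B_w=\diag(0,\sqrt w).
\]
For $w<1$, both $\Horo_{A_w}$ and $\Horo_{B_w}$ contain $(o,o)$.  If
$w(A,B)=0$, then the two horoballs have the same center in one of the
factors, and again they meet.  Hence distinct elements of a packing
satisfy
\begin{equation}
\label{eq:sep}
1\leq w(A,B)\leq\|A\|\,\|B\|\,|\sin(\theta_A-\theta_B)|,
\end{equation}
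where $\theta_A\in\R/\pi\Z$ is the direction of the image of $A$.  It
follows that
\begin{equation}
\label{eq:count}
\card\{A\in\Pack:\|A\|^2\leq t\}\leq\pi t\qquad (t\geq1).
\end{equation}

Next, let $G_o\subset G$ be the stabilizer of $o$, with its Haar
probability measure $dk$, and let $h_r=\diag(e^{r/2},e^{-r/2})$.  In
the coordinates $h=kh_rk'$, $r\geq0$, we normalize the Haar measure of
$G$ by $dh=2\pi\sinh r\,dk\,dr\,dk'$.  Let $\nu$ be the image on
$\Cone$ of the measure $dk\,dV\,dk'$, $V>0$, under the map
$(k,V,k')\mapsto k\diag(\sqrt V,0)k'$.  The substitution $V=e^{r-R}$
shows that
\begin{equation}
\label{eq:nu}
\lim_{R\to\infty}\frac{e^{-R}}{\pi}\int_G F(e^{-R/2}h)\,dh
=\int_\Cone F\,d\nu\qquad\text{for } F\in C_c(\Mat).
\end{equation}
In particular $\nu$ is invariant under $G\times G$.  An invariant
Radon measure on a homogeneous space is unique up to a factor.
Therefore the intensity measure of an invariant packing $\Pack$ is
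$\dens(\Pack)\,\nu$, and
\begin{equation}
\label{eq:first}
\E\sum_{A\in\Pack}F(\|A\|^2)=\dens(\Pack)\int_0^\infty F(V)\,dV
\end{equation}
for every measurable $F\geq0$.

\begin{proposition}
\label{prop:upper}
Every invariant packing has density at most $\frac{1001}{1216}$.
\end{proposition}

\begin{remark}
The proof is a linear programming argument in the spirit of H.~Cohn
and N.~Elkies \cite{CE}.  Its closest predecessor is the argument of
\cite{FP}, which takes place on a hyperbolic surface.  In the bidisk,
the required sign condition can be checked by hand.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
The idea is to form a sum of squares whose off-diagonal terms are
negative on average.  Let $\rho=\dens(\Pack)$.  Set
\[
\mu=\tfrac{19}{16},\qquad t_A=\tfrac74\|A\|^2,
\]
and consider the random variables
\[
\Theta=\sum_{A\in\Pack}(1+t_A)e^{-t_A},\qquad
\Xi=\sum_{A\in\Pack}t_A^2e^{-t_A}e^{2i\theta_A}.
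\]
By \eqref{eq:count}, both series converge absolutely, with a
deterministic bound.  We have
$\mu\Theta^2+|\Xi|^2=\sum_{A,B\in\Pack}Q(A,B)$, where
\begin{equation}
\label{eq:Q}
Q(A,B)=\bigl(\mu(1+t_A)(1+t_B)+t_A^2t_B^2\cos2(\theta_A-\theta_B)
\bigr)e^{-t_A-t_B}.
\end{equation}
By Lemma~\ref{lem:pair} below, the terms with $A\ne B$ have a
nonpositive total expectation.  Hence
\[
\mu\,(\E\,\Theta)^2\leq\E\bigl(\mu\Theta^2+|\Xi|^2\bigr)\leq
\E\sum_{A\in\Pack}Q(A,A).
\]
The integrals over $(0,\infty)$ of $(1+t)e^{-t}$, $(1+t)^2e^{-2t}$ and
$t^4e^{-2t}$ are $2$, $\frac54$ and $\frac34$.  Thus \eqref{eq:first}
gives
\[
\mu\Bigl(\frac{8\rho}{7}\Bigr)^2\leq\frac{4\rho}{7}\cdot\frac{5\mu+3}{4},
\qquad\text{whence}\qquad
\rho\leq\frac{7(5\mu+3)}{64\mu}=\frac{1001}{1216}.\qedhere
\]
\end{proof}

It remains to estimate the off-diagonal terms.  We use the Bessel
functions
\[
K_n(x)=\int_0^\infty e^{-x\cosh y}\cosh(ny)\,dy,\qquad n=0,1,
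\]
which satisfy $K_0'=-K_1$ and $(xK_1)'=-xK_0$.  Writing
$\cosh y-1=\tanh(y/2)\sinh y$ and integrating by parts, we get
\begin{equation}
\label{eq:bessel}
K_1(x)-K_0(x)=\frac1{2x}\int_0^\infty
\frac{e^{-x\cosh y}}{\cosh^2(y/2)}\,dy\leq\frac{K_0(x)}{2x}.
\end{equation}

\begin{lemma}
\label{lem:pair}
For every invariant packing, $\E\sum_{A\neq B}Q(A,B)\leq0$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction to one orbit.}  Let $S\subset G\times G$ be
the stabilizer of the ordered pair $(A_1,B_1)$.  It is an abelian
group containing $S^0=\{(h_t,h_t):t\in\R\}$ with finite index.  The
space of pairs with $w(A,B)\geq1$ is equivariantly homeomorphic to
\[
[1,\infty)\times(G\times G)/S .
\]
By \eqref{eq:sep} and \eqref{eq:count}, the expected number of ordered
pairs of distinct elements of $\Pack$ defines an invariant Radon
measure on this space.  By uniqueness of the invariant measure on
$(G\times G)/S$, it is the product of that measure with a nonnegative
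measure on $[1,\infty)$.  The function $Q$ is integrable by
\eqref{eq:count}, and is invariant under $G_o\times G_o$.  So it
suffices to prove that, for every $w\geq1$, the integral
\[
I_w(Q)=\int_{S^0\backslash(\Hyp\times\Hyp)}
Q(a^{-1}A_wb,\,a^{-1}B_wb)
\]
is nonpositive.  Here the variable of integration is the point
$(ao,bo)$.

The group $S^0$ translates both factors along the imaginary axis.  We
may therefore take $bo$ on the geodesic through $o$ perpendicular to
this axis, at signed distance $y$ from~$o$.  Then
$|b^{t}e_1|^2=|b^{t}e_2|^2=\cosh y$, where $e_1,e_2$ is the standard
basis.  The quotient measure is $\cosh y\,dy$ times the area measure
in the variable $ao$.  Write the Gram matrix of
$(a^{-1}e_1,a^{-1}e_2)$ as
\[
\begin{pmatrix}X_0+X_2&X_1\\X_1&X_0-X_2\end{pmatrix},\qquad
X_0^2-X_1^2-X_2^2=1 .
\]
The $X_j$ are coordinates of $ao$ in the hyperboloid model.  For
$A=a^{-1}A_wb$ and $B=a^{-1}B_wb$, we have
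\begin{equation}
\label{eq:coord}
\begin{gathered}
\|A\|^2=w(X_0+X_2)\cosh y,\qquad \|B\|^2=w(X_0-X_2)\cosh y,\\
\cos2(\theta_A-\theta_B)=\frac{X_1^2-1}{X_1^2+1}.
\end{gathered}
\end{equation}

\emph{Step 2: a Gaussian integral.}  For $\alpha,\beta>0$, let
\[
Q_{\alpha,\beta}(A,B)=\bigl(\mu+\alpha\beta\|A\|^2\|B\|^2
\cos2(\theta_A-\theta_B)\bigr)e^{-\alpha\|A\|^2-\beta\|B\|^2}.
\]
Put $\xi=w\sqrt{\alpha\beta}$.  We claim that
\begin{equation}
\label{eq:gauss}
I_w(Q_{\alpha,\beta})=\frac{2\pi}{\xi}
\Bigl(\mu+\frac14-\xi^2\Bigr)K_0(2\xi).
\end{equation}
Multiplying $X_0+X_2$ and $X_0-X_2$ by reciprocal positive factors is
an isometry of the hyperboloid.  Hence we may assume $\alpha=\beta$.
Let $\zeta=\xi\cosh y$.  By \eqref{eq:coord}, the integrand is
$(\mu+\zeta^2(X_1^2-1))e^{-2\zeta X_0}$.  In polar coordinates, its
integral over the hyperboloid equals
\[
2\pi\int_1^\infty\Bigl(\mu-\zeta^2+\zeta^2\frac{X_0^2-1}{2}\Bigr)
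e^{-2\zeta X_0}dX_0
=\frac{\pi}{\zeta}\Bigl(\mu+\frac14+\frac\zeta2-\zeta^2\Bigr)e^{-2\zeta}.
\]
Integrating against $\cosh y\,dy$, we obtain
\[
\frac\pi\xi\int_\R\Bigl(\mu+\frac14-\xi^2+
\frac\xi2\bigl(\cosh y-2\xi\sinh^2y\bigr)\Bigr)e^{-2\xi\cosh y}\,dy .
\]
The function $(\cosh y-2\xi\sinh^2y)e^{-2\xi\cosh y}$ is the
derivative of $e^{-2\xi\cosh y}\sinh y$, and so has integral zero.
This proves \eqref{eq:gauss}.

\emph{Step 3: the sign.}  The operator $1-t\partial_t$ sends $e^{-t}$
to $(1+t)e^{-t}$, and $te^{-t}$ to $t^2e^{-t}$.  Hence the function
\eqref{eq:Q} is
\[
Q=(1-\alpha\partial_\alpha)(1-\beta\partial_\beta)\,Q_{\alpha,\beta}
\big|_{\alpha=\beta=7/4}.
\]
The exponential decay of the integrand allows us to differentiate
\eqref{eq:gauss} under the integral sign.  On functions of $\xi$, each
of the two operators acts as $1+L$, where $L=-\frac12\xi\partial_\xi$.
Write $K_n$ for $K_n(2\xi)$.  Then $LK_0=\xi K_1$ and
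$L^2K_0=\xi^2K_0$.  Since $\mu+\frac14=\frac{23}{16}$, we find, with
$\xi=\frac74w$,
\begin{align*}
\frac{\xi}{2\pi}I_w(Q)
&=\frac{23}{16}\Bigl(\frac32+L\Bigr)^2K_0-\xi^2\Bigl(\frac12+L\Bigr)^2K_0\\
&=\Bigl(\frac{207}{64}+\frac{19}{16}\xi^2-\xi^4\Bigr)K_0
+\Bigl(\frac{69}{16}-\xi^2\Bigr)\xi K_1 .
\end{align*}
By \eqref{eq:bessel}, we have $0<\xi K_1\leq(\xi+\frac14)K_0$.  The
polynomials
\[
\frac{207}{64}+\frac{19}{16}\xi^2-\xi^4\qquad\text{and}\qquad
\Bigl(\frac{69}{16}-\xi^2\Bigr)\Bigl(\xi+\frac14\Bigr)
\]
are decreasing for $\xi\geq\frac74$.  Their values at $\frac74$ are
$-\frac{321}{128}$ and $\frac52$.  Thus, for $w\geq1$, the first term
above is at most $-\frac{321}{128}K_0$, and the second is at most
$\frac52K_0$.  Therefore $I_w(Q)<0$.
\end{proof}

\section{Conformal lengths of long segments}
\label{len}

Let $(M,\gmetric)$ be a closed surface of negative Euler
characteristic, scaled so that its area is
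\[
\mathcal A=2\pi|\chi(M)|.
\]
By uniformization, $M=\Gamma\backslash\Hyp$ for a discrete group
$\Gamma\subset G$ acting freely, and $\gmetric=f^2\gmetric_0$, where
$\gmetric_0$ is the hyperbolic metric and $f>0$ is smooth.  The space
$Y=\Gamma\backslash G$ has Haar volume $\mathcal A$.  We denote by
$dp$ its invariant \emph{probability} measure, and take all norms of
functions with respect to~$dp$.  A function on $M$ is viewed as a
function on $Y$ through $p\mapsto po$.  Thus $\|f\|_2=1$.  We set
\[
\eta=\|f-1\|_2,\qquad\text{so that}\qquad\int_Yf\,dp=1-\frac{\eta^2}2 .
\]
For $p\in Y$ and $x,y\in\Hyp$, define the \emph{excess}
\[
\tau_p(x,y)=\int_{[x,y]}\bigl(f(pz)-1\bigr)\,d\ell(z),
\]
where $d\ell$ is hyperbolic arclength.  The hyperbolic segment
$p[x,y]$ has $\gmetric$-length $d(x,y)+\tau_p(x,y)$.

We need two properties of the excess.  The first is that, when the
systole is large, the excess of a long segment has a limit law with
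nonpositive mean.

\begin{proposition}
\label{prop:excess}
Fix $c>0$.  Consider a sequence of surfaces as above such that
$\mathcal A\to\infty$ and
\begin{equation}
\label{eq:R}
\sys(\gmetric)\geq2R,\qquad\text{where }\ R=\log\frac{c\mathcal A}{\pi}.
\end{equation}
Then $\eta\to0$.  Moreover, along a subsequence, the law of
$p\mapsto-\tau_p(o,h_Ro)$ converges weakly to a probability measure
$\lambda$ on $\R$ such that
\begin{equation}
\label{eq:jensen}
\int_\R e^u\,d\lambda(u)\geq1 .
\end{equation}
\end{proposition}

\begin{remark}
Averaging a conformal factor along hyperbolic geodesics goes back to
Katok \cite{Kat}.  The star-shaped domains and the time-changed flow
in the proof below are those used by Chodosh and Vikman \cite{CV}.
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:excess}]
We may assume $R>0$.  Define $T(p)$ and $U(p)$ by
\[
\int_0^{T(p)}f(ph_t)\,dt=R,\qquad U=T-R .
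\]
For $p\in G$, the domain $\{pkh_to: k\in G_o,\ 0\leq t<T(pk)\}$ lies
in an open $\gmetric$-ball of radius $R$ in the universal cover.  By
\eqref{eq:R}, it projects injectively to~$M$.  Hence its hyperbolic
area $2\pi\int(\cosh T(pk)-1)\,dk$ is at most $\mathcal A$.  Averaging
over $p$ and using $\mathcal A\geq2\pi$, we get
$\int_Y\cosh T\,dp\leq\mathcal A/\pi$.  Therefore
\begin{equation}
\label{eq:expU}
\int_Ye^{U}dp\leq\frac2c .
\end{equation}

Let $\Psi_s$ be the flow on $Y$ obtained by dividing the generator of
$p\mapsto ph_t$ by~$f$.  It preserves the measure $f\,dp$, and
$T(p)=\int_0^Rf(\Psi_sp)^{-1}ds$.  Hence $\int_YTf\,dp=R$, that is,
$\int_YUf\,dp=R\eta^2/2$.  Write $U=U^+-U^-$ for the decomposition
into positive and negative parts.  Since $u^2\leq e^u$ for $u\geq0$,
the Cauchy--Schwarz inequality and \eqref{eq:expU} give
\begin{equation}
\label{eq:mean}
\frac{R\eta^2}{2}+\int_YU^-f\,dp=\int_YU^+f\,dp\leq\sqrt{2/c}.
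\end{equation}
Thus $\eta\to0$, and the images of the measures $f\,dp$ under $U$ form
a tight family.  Pass to a subsequence along which they converge to a
probability measure~$\lambda$.  Since $\|f-1\|_1\leq\eta$, the law of
$U$ under $dp$ also converges to~$\lambda$.

For $t\geq2$, the same two inequalities give
\[
\int_{\{U>t\}}Uf\,dp\leq\bigl(2t^2e^{-t}/c\bigr)^{1/2}.
\]
Hence $\int U^+f\,dp\to\int u^+d\lambda$.  By \eqref{eq:mean} and
Fatou's lemma, $\int u^-d\lambda\leq\int u^+d\lambda<\infty$.  So
$\lambda$ has nonnegative mean, and \eqref{eq:jensen} follows from
Jensen's inequality.

Finally, the definition of $T$ gives
\[
\tau_p(o,h_Ro)+U(p)=-\int_R^{T(p)}\bigl(f(ph_s)-1\bigr)\,ds .
\]
On the set $\{|U|\leq t\}$, the right side has $L^1$ norm at most
$2t\eta$.  As the laws of $U$ are tight, the left side tends to zero
in probability.  Therefore $-\tau_p(o,h_Ro)$ has the same limit law
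as~$U$.
\end{proof}

The second property is that the excess hardly changes when the
endpoints are moved.  The estimate involves neither the length of the
segment nor the derivatives of~$f$.

\begin{lemma}
\label{lem:move}
For every $D>0$ there is a constant $C_D$, depending only on $D$, such
that
\[
\Bigl(\int_Y|\tau_p(x,y)-\tau_p(x',y')|^2\,dp\Bigr)^{1/2}\leq C_D\,\eta
\]
whenever $d(x,x')\leq D$ and $d(y,y')\leq D$.
\end{lemma}

\begin{proof}
We use the familiar fact that integration along geodesics damps high
frequencies.  For a unit speed geodesic segment
$\omega:[0,1]\to\Hyp$ and a smooth real function $\psi$ on $M$, let
$J_\omega\psi(p)=\int_0^1\psi(p\,\omega(t))\,dt$.  We claim that if
$d(\omega(t),\omega'(t))\leq\varepsilon$ for all $t\in[0,1]$, then
\begin{equation}
\label{eq:xray}
\|J_\omega\psi-J_{\omega'}\psi\|_2\leq8\,\varepsilon^{1/5}\|\psi\|_2 .
\end{equation}
This is clear for $\varepsilon\geq1$, so assume $0<\varepsilon<1$.

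The mean of a Laplace eigenfunction with eigenvalue $\frac14+r^2$ over
a circle of radius $t$ is its value at the center multiplied by the
spherical function
\[
\varphi_r(t)=\frac{\sqrt2}{\pi}\int_0^t
\frac{\cos(rs)\,ds}{\sqrt{\cosh t-\cosh s}}
\]
(Mehler's formula, see \cite[\S7.4]{Le}).  For real $r>0$, we have
\begin{equation}
\label{eq:sph}
|\varphi_r(t)|\leq3\,(rt)^{-1/2}.
\end{equation}
Indeed, for $rt\leq1$ this follows from $|\varphi_r|\leq1$.  For
$rt>1$, split the integral at $s=t-1/r$.  The weight
$(\cosh t-\cosh s)^{-1/2}$ increases with $s$, and is at most
$(t(t-s)/2)^{-1/2}$.  Hence each piece is at most $2\sqrt{2/(rt)}$ in
absolute value, the first by the second mean value theorem and the
other by direct integration.

Let $N=\varepsilon^{-4/5}$.  Write $\psi=\psi_0+\psi_1$, where
$\psi_0$ is the projection of $\psi$ on the eigenspaces with
eigenvalue at most $\frac14+N^2$.  Expand $\psi_1$ in eigenfunctions.
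The right invariance of $dp$ and \eqref{eq:sph} give
\[
\Bigl|\int_Y\psi_1(pz)\psi_1(pz')\,dp\Bigr|\leq
3\bigl(Nd(z,z')\bigr)^{-1/2}\|\psi\|_2^2\qquad(z\ne z').
\]
Since $\int_0^1\!\int_0^1|t-t'|^{-1/2}dt\,dt'=\frac83$, we get
$\|J_\omega\psi_1\|_2^2\leq8N^{-1/2}\|\psi\|_2^2$, and likewise for
$\omega'$.  Next, integrate $|\nabla\psi_0|$ along the segments from
$\omega(t)$ to $\omega'(t)$.  Minkowski's inequality gives
\[
\|J_\omega\psi_0-J_{\omega'}\psi_0\|_2\leq
\varepsilon\|\nabla\psi_0\|_2\leq2N\varepsilon\|\psi\|_2 .
\]
As $2\sqrt8+2<8$, these estimates imply \eqref{eq:xray}.

To prove the lemma, we move one endpoint at a time, and so we may
assume $x=x'$.  Let $\omega,\omega'$ be the unit speed geodesics from
$x$ to $y$ and $y'$, and let $l$ be the smaller of their lengths.
Then $d(\omega(l),\omega'(l))\leq2D$.  For $0<t\leq l$, hyperbolic
trigonometry gives
\[
\sinh\frac{d(\omega(t),\omega'(t))}2=\frac{\sinh t}{\sinh l}\,
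\sinh\frac{d(\omega(l),\omega'(l))}2\leq e^{t-l}\sinh D .
\]
Apply \eqref{eq:xray} to $\psi=f-1$ on each interval
$[l-j-1,l-j]\subset[0,l]$, $j=0,1,\dots$, with
$\varepsilon=2e^{-j}\sinh D$.  The remaining arcs of the two geodesics
have total length at most $D+2$, and contribute at most $(D+2)\eta$.
We may thus take $C_D=D+2+8\sum_{j\geq0}(2e^{-j}\sinh D)^{1/5}$ for
one endpoint, and twice this constant for both.
\end{proof}

\section{The limit packing in large genus}
\label{lim}

Two points of a surface are joined by at most one homotopy class of
paths shorter than half the systole.  Thus the homotopy classes
determine disjoint subsets of $\Hyp\times\Hyp$.  We look at these
subsets from a random pair of points, and let the genus tend to
infinity.

\begin{theorem}
\label{thm:limit}
Let $c>0$.  Suppose that there is a sequence of closed Riemannian
surfaces, orientable or not, with area
$\mathcal A=2\pi|\chi|\to\infty$ and
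\[
\sys\geq2\log\frac{c\mathcal A}{\pi}.
\]
Then there is an invariant packing of density at least $c$.
\end{theorem}

We use two standard facts on point processes in a locally compact
second countable space, see \cite[Chapters 12 and 16]{Kal}.  Multiple
points are allowed.  First, if the expected number of points in each
compact set is bounded along a sequence of point processes, then a
subsequence converges in law, for the vague topology, to a point
process.  Second, the law of a point process $\Pi$ is determined by
the laws of the sums $\Pi(F)=\sum_{z\in\Pi}F(z)$, for $F$ continuous
with compact support.  On a manifold, smooth $F$ suffice by
approximation.

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We keep the notation of Section~\ref{len}, and pass to the subsequence
given by Proposition~\ref{prop:excess}.  Choose $p,q\in Y$
independently with law $dp$.  Define a point process on
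$\Mat\times\R$ by
\[
\Pi=\Pi_{p,q}=\bigl\{\bigl(e^{-R/2}h,\,-\tau_p(o,ho)\bigr):
h\in p^{-1}\Gamma q\bigr\}.
\]
Below, $F$ is a smooth function with compact support in
$\Mat\times\R$.

\emph{Step 1: the intensity.}  Unfold the integral over $q$, and use
$1/\mathcal A=ce^{-R}/\pi$.  We obtain
\begin{equation}
\label{eq:unfold}
\E\,\Pi(F)=\frac{ce^{-R}}{\pi}\int_G\int_Y
F\bigl(e^{-R/2}h,-\tau_p(o,ho)\bigr)\,dp\,dh .
\end{equation}
Only elements $h=kh_rk'$ with $|r-R|$ bounded in terms of $F$
contribute.  For such $h$, the function
$\tau_p(o,ho)=\tau_{pk}(o,h_ro)$ differs from $\tau_{pk}(o,h_Ro)$ by
at most $|r-R|\,\eta$ in $L^1(Y)$.  The law of the latter function
does not depend on $k$.  Hence \eqref{eq:nu} and
Proposition~\ref{prop:excess} give
\begin{equation}
\label{eq:intensity}
\E\,\Pi(F)\longrightarrow c\int_{\Cone\times\R}F\,d\nu\,d\lambda .
\end{equation}
Along a further subsequence, $\Pi$ therefore converges in law to a
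point process $\Pi_\infty$.  Since $|\det(e^{-R/2}h)|=e^{-R}\to0$, the
process $\Pi_\infty$ is carried by $\Cone\times\R$.

\emph{Step 2: invariance.}  Fix $a,b\in G$, and let
$F^{a,b}(A,u)=F(a^{-1}Ab,u)$.  The process $\Pi_{pa,qb}$ has the same
law as $\Pi_{p,q}$.  Its points are
\[
\bigl(e^{-R/2}a^{-1}hb,\,-\tau_p(ao,hbo)\bigr),\qquad h\in p^{-1}\Gamma q .
\]
The distances $d(ao,o)$ and $d(hbo,ho)=d(bo,o)$ do not depend on $h$.
Unfolding as in \eqref{eq:unfold} and applying Lemma~\ref{lem:move},
we get
\[
\E\,\bigl|\Pi_{pa,qb}(F)-\Pi_{p,q}(F^{a,b})\bigr|\leq C\eta,
\]
where $C$ depends only on $F,a,b$ and $c$.  Since $\eta\to0$, the
variables $\Pi_\infty(F)$ and $\Pi_\infty(F^{a,b})$ have the same law.
Thus the law of $\Pi_\infty$ is invariant under $G\times G$, acting
trivially on the factor~$\R$.

\emph{Step 3: disjointness.}  Consider the open set
\[
\Omega=\{(A,u)\in\Mat\times\R:\|A\|^2<e^u\}.
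\]
Choose representatives of $p,q$ in $G$, and suppose that the point of
$\Pi_{p,q}$ associated with $h=p^{-1}\gamma q$ lies in $\Omega$.
Since $\|h\|^2\geq e^{d(o,ho)}$, we have
\[
d(o,ho)+\tau_p(o,ho)<R .
\]
In other words, the segment $[po,\gamma qo]$ has $\gmetric$-length
less than $R$.  Two distinct elements $\gamma$ with this property
would yield a noncontractible loop of length less than $2R$.  Hence
$\Pi$ has at most one point in $\Omega$.  As $\Omega$ is open, this
condition is closed in the vague topology.  So $\Pi_\infty$ has almost
surely at most one point in $\Omega$, counted with multiplicity.

Now let
\[
\Pack=\{e^{-u/2}A:(A,u)\in\Pi_\infty\}\subset\Cone .
\]
The horoball of $e^{-u/2}A$ contains $(o,o)$ if and only if
$(A,u)\in\Omega$.  Thus $(o,o)$ is almost surely covered at most once.
By Step~2, the same holds simultaneously for all points of a countable
dense subset of the bidisk.  Horoballs are open, so they are almost
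surely pairwise disjoint.  Therefore $\Pack$ is an invariant packing.

\emph{Step 4: the density.}  Let $0\leq F\leq1$ be supported in
$\Omega$.  Then $0\leq\Pi(F)\leq1$, and so $\E\,\Pi_\infty(F)$ is the
limit in \eqref{eq:intensity}.  Let $F$ increase to the indicator
function of $\Omega$.  Since $\nu\{\|A\|^2<t\}=t$, we conclude from
\eqref{eq:jensen} that
\[
\dens(\Pack)=c\,(\nu\otimes\lambda)(\Omega)=c\int_\R e^u\,d\lambda(u)\geq c .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} and Corollary~\ref{cor:hyp}]
Let $g=1-\frac12\chi(M)$, so that $\mathcal A=4\pi(g-1)$.  Fix
$c>\Delta$.  By Theorem~\ref{thm:limit}, once $g$ is large enough,
every metric of area $\mathcal A$ on $M$ satisfies
\[
\sys(\gmetric)<2\log\bigl(4c(g-1)\bigr).
\]
Hence
\[
\SR(M)\leq\frac{\log^2(4cg)}{\pi(g-1)}
=\frac{\bigl(\log(4cg)+o(1)\bigr)^2}{\pi g}.
\]
Since $c>\Delta$ is arbitrary, and $\Delta>0$ by
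Proposition~\ref{prop:lower} below, this proves \eqref{eq:main}.  By
Proposition~\ref{prop:upper}, we have
$4\Delta\leq\frac{1001}{304}<3.293$.  This gives \eqref{eq:num}, and
the corollary follows from $2\log3.293<2.384$.
\end{proof}

\begin{remark}
The proof proceeds by compactness.  It gives no explicit genus beyond
which \eqref{eq:num} holds.
\end{remark}

\section{How dense can a packing be?}
\label{hil}

If every invariant packing had density zero, Theorem~\ref{thm:limit}
would improve the bound $2\log g$ by an unbounded amount.  The cusps
of Hilbert modular surfaces rule out this approach.  The following
classical example completes the proof of
Proposition~\ref{prop:Delta}.

\begin{proposition}
\label{prop:lower}
There is an invariant packing of density
\[
\frac{15\sqrt5\,\log\phi}{2\pi^2}=0.81767\ldots
\]
\end{proposition}

\begin{proof}
Let $x\mapsto x'$ be the conjugation of $\Q(\sqrt5)$.  The group
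$\Lambda=\mathrm{PSL}_2(\Z[\phi])$ embeds as a lattice in $G\times G$
by $\gamma\mapsto(\gamma,\gamma')$.  By Siegel's formula
\cite[Chapter~IV]{Ge}, the volume of
$\Lambda\backslash(\Hyp\times\Hyp)$ is
\[
8\pi^2\zeta_{\Q(\sqrt5)}(-1)=\frac{4\pi^2}{15}.
\]
Write $z_j=x_j+iy_j$ and $N(z)=y_1y_2$.  If $\gamma\in\Lambda$ has
bottom row $(m,n)$ with $m\neq0$, then $|mm'|\geq1$ and
\[
N(\gamma z)=\frac{N(z)}{|mz_1+n|^2\,|m'z_2+n'|^2}\leq\frac1{N(z)}.
\]
The other elements of $\Lambda$ preserve $N$.  Hence the distinct
translates of the horoball $\{N>1\}$ form a packing.

The stabilizer of this horoball consists of the maps
$z\mapsto\phi^{2j}z+x$, with $j\in\Z$ and $x\in\Z[\phi]$.  Its
translations form a lattice of covolume $\sqrt5$ in $\R^2$.  With
$t=\log y_1$, the volume element is $N^{-2}dx_1\,dx_2\,dt\,dN$, and
$t$ is taken modulo $2\log\phi$.  So the image of the horoball in the
quotient has volume $2\sqrt5\log\phi$.

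Now translate the packing by a random element of $(G\times G)/\Lambda$,
chosen according to the invariant probability measure.  We obtain an
invariant packing, whose density is the ratio of the two volumes.
\end{proof}

\begin{question}
Is this packing the densest one?  If so, the constant $3.293$ in
\eqref{eq:num} could be replaced by $3.271$.
\end{question}

\begin{question}
Can an invariant packing of positive density arise from closed
surfaces by the construction of Section~\ref{lim}?  A negative answer
would show that $\sqrt{\pi g\SR(M_g)}-\log g\to-\infty$.
\end{question}

\begin{remark}
\label{rem:BM}
Lowering the constant $\frac1\pi$ in \eqref{eq:KS} would give the
bound $(2-\varepsilon)\log g$ for the systole of hyperbolic surfaces.
P.~Schmutz Schaller \cite{Sc} conjectured the bound
$\frac43\log g+O(1)$, and a proof for large genus is announced in the
preprint \cite{BM}.  That proof rests on \cite[Proposition~3.3]{BM}.
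Applied with the function $\frac9{10}\log x$, this proposition would
give $\sys\leq\frac{11}{10}\log g+O(1)$.  This contradicts the
examples of \cite{BS}, for which $\sys\geq\frac43\log g-O(1)$.  We
therefore regard the conjecture as open.
\end{remark}

\section{The homological systole}
\label{hom}

We pass from homotopy to homology by Gromov's device of cutting along
a short separating loop and attaching hemispheres, see
\cite[Section~2.C]{Gr2}.  We only have to check that it preserves the
second term of our estimate.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
Let $\sigma(k)=1/\SR(M_k)$, and consider the nonincreasing sequence
\[
m_g=\min_{1\leq k\leq g}\frac{\sigma(k)-1/\pi}{k}.
\]
We show by induction on $g$ that every metric on $M_g$ with
$\hsys(\gmetric)\geq1$ satisfies
\begin{equation}
\label{eq:ind}
\area(\gmetric)\geq\frac1\pi+g\,m_g .
\end{equation}
In any given genus, this statement extends from smooth to continuous
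Riemannian metrics by uniform approximation.

If $\sys(\gmetric)\geq1$, then $\area(\gmetric)\geq\sigma(g)$, and
\eqref{eq:ind} holds.  This covers the case $g=1$.  Otherwise, a
shortest noncontractible loop is a simple closed geodesic of length
$l<1$, and is zero in homology.  It separates $M_g$ into pieces of
genera $g_1,g_2\geq1$, with $g_1+g_2=g$.  Close up each piece by a
round hemisphere with equator of length $l$.  Each hemisphere has area
$l^2/2\pi$.

An arc in a hemisphere with endpoints on the equator can be replaced
by an arc of the equator which is no longer.  Moreover, $H_1(M_g;\Z)$
is the direct sum of the first homology groups of the two new
surfaces.  Hence both of them have homological systole at least~$1$.
By induction,
\[
\area(\gmetric)+\frac1\pi\geq\frac2\pi+g_1m_{g_1}+g_2m_{g_2}
\geq\frac2\pi+g\,m_g,
\]
which proves \eqref{eq:ind}.

Fix $\kappa>4\Delta$.  By Theorem~\ref{main}, there is $k_0$ such that
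\[
\sigma(k)-\frac1\pi\geq\frac{\pi k}{\log^2(\kappa k)}\qquad
\text{for }k\geq k_0 .
\]
For $k<k_0$, we use Gromov's inequality $\sigma(k)\geq\frac34$, valid
for all $k\geq1$ \cite{Gr1}.  As $\frac34>\frac1\pi$, these finitely
many terms in the definition of $m_g$ are positive.  Therefore
$m_g\geq\pi/\log^2(\kappa g)$ for $g$ large enough.  By \eqref{eq:ind}
and scaling, every metric on $M_g$ then satisfies
\[
\frac{\hsys(\gmetric)^2}{\area(\gmetric)}\leq\frac{\log^2(\kappa g)}{\pi g}.
\]
Since $\kappa>4\Delta$ is arbitrary, the theorem follows.
\end{proof}

\end{document}
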